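\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remas}[theo]{Remarks}
\newtheorem{exam}[theo]{Example}
\newenvironment{proo}{{\flushleft\bf Proof :}}{\hfill$\square$\vspace{4mm}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\def\M{\mathcal{M}} \def\Oc{\mathcal{O}} \def\Y{\mathcal{Y}}
\def\sHom{\mathcal{H}om}
\def\Ga{\mathbb{G}_a} \def\Gm{\mathbb{G}_m}
\def\m{\mathfrak{m}} \def\p{\mathfrak{p}} \def\oo{\mathfrak{o}}
\def\red{\mathrm{red}}

\begin{document}

\begin{center}
{\bf\Large A note on the groups whose fixed point stacks are algebraic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract}: we give necessary and sufficient
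conditions on a flat group scheme over an excellent base for its fixed points to
be algebraic on all algebraic stacks, on all stacks with affine stabilizers, or
on all Deligne--Mumford stacks.\par}

\section{Introduction}

Whoever lets a group $G$ act on a moduli stack $\M$ soon needs to know whether the
fixed points form an algebraic stack again. Localization formulas are computed on
the fixed points of a torus. Equivariant bundles are fixed points in a stack of
bundles. Even trivial actions are interesting, since the fixed points of $G$ in
$BH$ are the homomorphisms $G\to H$ up to conjugation.

The stack $\M^G$ was introduced by Romagny, who proved that it is algebraic when
$G$ is proper, flat and finitely presented (\cite{R1}, th.~4.2), and noticed that
this can fail for other groups. Later work allows more groups, at the price of
assuming at least that $\M$ has affine stabilizers. One should mention
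Alper--Hall--Rydh \cite{AHR} for linearly reductive groups, and
Halpern-Leistner--Preygel \cite{HLP} for groups such that $BG$ is formally proper;
see also \cite{AKLPR}, and \cite{AHL} for graded unipotent groups. In \cite{R2},
Romagny treats successive extensions of reductive and proper groups acting on
stacks with affine diagonal. The related functors $\Hom(G,H)$ were studied in
\cite{SGA3}, by Brion \cite{Br} and by Cotner \cite{Co}. Cotner obtains an
essentially optimal result when $G$ and $H$ are defined over a field. Over a base,
he treats smooth groups with an open cell, and shows by examples that good fibres
are not enough.

In this note we determine exactly which groups have algebraic fixed points. Let
$G$ be flat, separated and of finite type over an excellent scheme, and let
$L(G_s)$ be the largest smooth connected affine subgroup of a geometric fibre. The
variation of the fibres is controlled by one valuative condition~(E): over a
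complete discrete valuation ring, an \'etale homomorphism $G'\to G$ which is an
isomorphism on special fibres must split. Theorem~\ref{main} says that $\M^G$ is
algebraic
\begin{itemize}
\item for all Deligne--Mumford stacks $\M$ if and only if (E) holds;
\item for all $\M$ with affine stabilizers if and only if (E) holds and each
$L(G_s)$ is generated by tori;
\item for all algebraic stacks $\M$ if and only if (E) holds and each $L(G_s)$ is
perfect.
\end{itemize}
Here $\M$ may live over any base change. Proper groups are the case $L(G_s)=1$ of
the last statement, which also covers semisimple groups. Over a field, (E) can be
dropped from the last two statements.

Section 2 draws the first consequences of (E). Section 3, where most of the work
is done, represents the functor of sections of a homomorphism $H\to G$. Section~4
proves the theorem and explains how to check~(E). Several ideas are borrowed. We
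generate groups by tori as in \cite{Co}, we test morphisms on finite flat
subschemes as in \cite{R3}, and we obtain openness of versality from infinite
products as in \cite{Ha} and \cite{SP}. The proof of necessity adapts two
classical counterexamples, the exponential and the degenerating elliptic curve
(\cite{SGA3}, IX.7.4; \cite{HR}, \S10).

\medskip
\noindent\emph{Notations}. Throughout, $S$ is an excellent scheme and $G$ is a
flat, separated $S$-group scheme of finite type. Algebraic stacks are those of
\cite{LMB}, with finitely presented diagonal; in particular the diagonal is
separated. Actions and fixed points are as in \cite{R1}. A \emph{trait} is a
complete discrete valuation ring $V$ over $S$ with algebraically closed residue
field $k$. We write $K$ for its fraction field, $\pi$ for a uniformizer, $X_n$ for
the reduction of a $V$-scheme $X$ modulo $\pi^n$, and $\hat X$ for its formal
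completion. Every noetherian local domain over $S$ is dominated by a trait. A
\emph{section} or \emph{splitting} of a homomorphism is a homomorphism, unless we
speak of a section \emph{as schemes}.

\section{Preliminaries}

Let $\Gamma$ be a group scheme of finite type over an algebraically closed field,
and $L(\Gamma)$ its largest smooth connected affine subgroup. By Chevalley's
theorem $\Gamma^0_\red/L(\Gamma)$ is an abelian variety, so the scheme
$\Gamma/L(\Gamma)$ is proper. The group $L(\Gamma)$ is generated by tori if and
only if it has no quotient isomorphic to $\Ga$ (\cite{CGP}, A.2.11). In this case
there are tori $T_j$ such that the multiplication
$T_1\times\dots\times T_r\to L(\Gamma)$ is dominant.

\begin{defi}\rm
A \emph{modification} of a group scheme over a trait is a homomorphism to it which
is \'etale, separated, of finite type, and an isomorphism on special fibres. We
consider the following conditions on $G$.
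\begin{itemize}
\item[(E)] For every trait $V$, every modification of $G_V$ splits.
\item[(T)] For every geometric point $s$ of $S$, $L(G_s)$ is generated by tori.
\item[(P)] For every geometric point $s$ of $S$, $L(G_s)$ equals its derived group.
\end{itemize}
\end{defi}

These conditions are stable under base change, and (P) implies (T). We will use
the following known facts. In the first three the base is a trait.
\begin{itemize}
\item[(F1)] A separated group algebraic space of finite type is a scheme. Its
quotient by a flat closed subgroup is a separated scheme. If it is flat with
affine generic fibre, it is affine (\cite{An}, 4.B, 4.C, 2.3.1).
\item[(F2)] A formal homomorphism from a split torus to an affine group scheme is
algebraic (\cite{SGA3}, IX.7.1).
\item[(F3)] A formal morphism from a proper scheme to a separated scheme of finite
type is algebraic. A separated scheme of finite type is proper if its special
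fibre is proper and meets every connected component (\cite{EGA}, III, 5.4.1 and
5.5).
\item[(F4)] An algebraic space $H$ is an fpqc sheaf, and $H(R)=\lim H(R/\m^n)$ for
a complete noetherian local ring $(R,\m)$ (\cite{SP}, 0APL, 0AQH).
\end{itemize}

Say that $G$ is \emph{pure} if, for every noetherian local ring $R$ over $S$, every
generic point of a fibre of $G_R$ specializes into the closed fibre. The fibres of
$G$ are Cohen--Macaulay, so this implies purity in the sense of \cite{RG}. If $G$
is pure and $\Omega\subset G_R$ is an open set containing the closed fibre, then
$\Omega$ is fibrewise dense. Hence the multiplication $\Omega\times\Omega\to G_R$
is faithfully flat.

\begin{lemm}\label{pure}
Condition {\rm(E)} implies that $G$ is pure.
\end{lemm}

\begin{proo}
Dominating the quotient domains of $R$ by traits, we reduce to $R=V$. Let $\bar V$
be the integral closure of $V$ in $\bar K$. The closure of a component of $G_K$ is
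flat, so it meets $G_k$ if and only if the component meets the subgroup
$G(\bar V)$. Removing the other components from $G_V$ therefore leaves an open
subgroup. This subgroup is a modification, so it is all of $G_V$.
\end{proo}

\begin{lemm}\label{finiteindex}
Let $G_1\subset G_V$ be a flat closed subgroup such that $Y=G_V/G_1$ is finite
over $V$. If all modifications of $G_V$ split, so do those of $G_1$.
\end{lemm}

\begin{proo}
Let $G_1'\to G_1$ be a modification and put $\Y=[G_V/G_1']$. The morphism
$\Y\to Y$ is $G$-equivariant, \'etale, and an isomorphism over $k$. Since $Y$ is
finite over a henselian ring, there is a section $x:Y\to\Y$. Let $G'$ be the group
of pairs $(g,\alpha)$, where $g\in G$ and $\alpha:g\circ x\circ g^{-1}\simeq x$ is
an isomorphism of sections. It is the Weil restriction along $Y\times G_V\to G_V$
of a separated \'etale scheme of finite type, so it is a modification of $G_V$
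(\cite{BLR}, 7.6). A splitting makes $x$ equivariant. The image under $x$ of the
base point of $Y$ is isomorphic to the base point of $\Y$, because this holds over
$k$. The stabilizers of these two base points are $G_1$ and $G_1'$, so we obtain a
splitting $G_1\to G_1'$.
\end{proo}

\begin{lemm}\label{chevalley}
Assume {\rm(E)}. After a finite extension of the trait $V$, there is a flat closed
affine subgroup $N\subset G_V$ such that $G_V/N$ is proper,
$N_{\bar K}=L(G_{\bar K})$ and $(N_k)^0_\red=L(G_k)$.
\end{lemm}

\begin{proo}
We may assume that $L(G_{\bar K})$ and $(G_{\bar K})^0_\red$ are defined over $K$.
Let $N\subset G_1$ be their closures in $G_V$. By (F1), $N$ is affine. The scheme
$G_V/G_1$ is quasi-finite, hence finite by purity and (F3). The group $B=G_1/N$ is
flat, and its generic fibre is an abelian variety, say of dimension $g$. It
suffices to show that $B$ is proper.

Choose a prime $\ell$ invertible in $k$ and prime to the order of $\pi_0(B_k)$.
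Multiplication by $\ell$ on $B$ is \'etale, and surjective on $B_k$. Let $\Lambda$
be the finite part of $B[\ell]$. Then multiplication by $\ell$ induces a
modification $B/\Lambda\to B$. By lemma~\ref{finiteindex} its pullback to $G_1$
splits. The resulting homomorphism $G_{1,K}\to B_K/\Lambda_K$ kills $N_K$, since
its target is an abelian variety. So the isogeny $B_K/\Lambda_K\to B_K$ splits and
has degree~$1$. Thus $B_k[\ell]$ has order $\ell^{2g}$. If $a,t,u$ are the abelian,
toric and unipotent ranks of $B_k$, this means $2a+t=2(a+t+u)$. Hence $t=u=0$, and
$B$ is proper by (F3).
\end{proo}

\begin{lemm}\label{tori}
Let $N$ be a flat affine $V$-group of finite type. After a finite extension of
$V$, any torus of $N_k$ lifts to a homomorphism $T\to N$ from a split torus.
\end{lemm}

\begin{proo}
Embed $N$ in some $\GL_n$ and lift the torus to $T\to\GL_n$. The scheme $\GL_n/N$
is smooth, hence so is its $T$-fixed locus (\cite{CGP}, A.8.10). So the base point
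of the special fibre lifts to a $T$-fixed section $y$. As $\GL_n\to\GL_n/N$ is
flat, after a finite extension $y$ is the image of some $g\in\GL_n(V)$ reducing to
$1$. Then $g^{-1}Tg$ maps to $N$.
\end{proo}

\section{Sections of group homomorphisms}

In this section $p:H\to G$ is a homomorphism from a separated $S$-group algebraic
space of finite type, which need not be flat. We write $D=\ker p$, and $F$ for the
functor of sections of $p$. Except in lemma~\ref{descent}, we assume that $G$
satisfies (E) and that we are in one of the following cases:
\begin{itemize}
\item[(1)] $D$ is unramified;
\item[(2)] $D$ has affine fibres and $G$ satisfies (T);
\item[(3)] $G$ satisfies (P).
\end{itemize}
Our goal is to represent $F$, and we may assume that $S$ is affine. Clearly $F$ is
a limit preserving fppf sheaf. If $A_2\to A$ is surjective with nilpotent kernel,
a flat scheme over $A_1\times_AA_2$ is the pushout of its restrictions, in the
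category of algebraic spaces (\cite{SP}, 07SY). Therefore
\begin{equation}\tag{RS}
F(A_1\times_AA_2)=F(A_1)\times_{F(A)}F(A_2).
\end{equation}

\subsection{Formal sections}

Let $(R,\m)$ be a complete noetherian local ring over $S$. A \emph{formal section}
is an element $\hat f=(f_n)$ of $\lim F(R/\m^n)$. It is \emph{algebraic} if it
comes from $F(R)$. By (F4), for every finite flat $R$-scheme $Z$ with a map
$Z\to G$, it induces a map $f_Z:Z\to H$.

\begin{lemm}\label{descent}
Assume only that $G$ is pure. Let $R\to R'$ be an injective ring map, and let
$f'\in F(R')$ agree with $f_Z$ on $Z_{R'}$ for all $Z$. Then $\hat f$ is
algebraic. In particular, $\hat f$ is algebraic if it becomes so over finitely
many traits $V_j$, through local maps such that $R\to\prod V_j$ is injective.
\end{lemm}

\begin{proo}
Let $\Oc$ be the local ring of $G_R$ at a closed point of the closed fibre. By
(F4), $\hat f$ gives a map $\phi:\Spec\hat\Oc\to H$. Let $t_1,\dots,t_d\in\Oc$
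lift a system of parameters of the fibre. The rings
$\Oc_i=\hat\Oc/(t_1^i,\dots,t_d^i)$ are finite and flat over $R$. The map
$\hat\Oc\otimes_RM\to\prod_i(\Oc_i\otimes_RM)$ is injective for finite $R$-modules
$M$ by Krull's theorem, hence for all $M$ by flatness. As $H$ is separated,
$\phi$ and $f'$ therefore agree on $\hat\Oc\otimes_RR'$.

If $Y$ is flat over $R$, two maps $Y\to H$ which agree on $Y_{R'}$ are equal.
Applying this to $\Spec(\hat\Oc\otimes_\Oc\hat\Oc)$, we see that $\phi$ descends to
$\Spec\Oc$. It then extends to an open neighbourhood on which it agrees with $f'$
over $R'$. By the same remark these extensions glue to $\phi:\Omega\to H$, where
$\Omega$ contains the closed fibre. Again by the same remark, the map
$(u,v)\mapsto\phi(u)\phi(v)$ descends along the faithfully flat map
$\Omega\times\Omega\to G_R$, and the result is a section of $p$ extending $\phi$.
This section induces $\hat f$.
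\end{proo}

\begin{prop}\label{dvr}
Every formal section over a trait $V$ is algebraic.
\end{prop}

\begin{proo}
We work over $V$. By lemma~\ref{descent} we may freely make finite extensions of
$V$.

\emph{Step 1: reduction.} The family of the maps $f_Z$ is stable under products
and inverses, so the schematic closure of their images in $H_K$ is a subgroup.
Replace $H$ by the closure of this subgroup. All the $f_Z$ factor through it, and
so does $\hat f$, because the $Z_n$ are schematically dense in $G_n$ by the
previous proof. Now $H$ is a flat scheme, and no proper closed subscheme of $H_K$
contains the images of all the $(f_Z)_K$.

We claim that $D_K$ is \'etale. This is clear in case (1). Steps 2 and 3 prove it
in cases (2) and (3).

\emph{Step 2: the affine part.} Let $N$ be as in lemma~\ref{chevalley}. Let $C$ be
the completion of $\bar K$, with ring of integers $\oo$. The rigid generic fibre of
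$\hat N$ over $C$ is a smooth affinoid group with group of points $N(\oo)$, and
$\hat f$ induces an analytic homomorphism $\varphi$ from it to $H_C$. The
composite $p\circ\varphi$ is the inclusion. The Zariski closure of
$\varphi(N(\oo))$ is a smooth group. It is also the closure of
$\varphi(N(\bar V))$, so we may assume that it is defined over $K$. Let $\Delta$
be its closure in $H$. Then $p(\Delta)\subset N$. Moreover $\hat f$ maps $\hat N$
into $\hat\Delta$, because $N$ is flat with smooth generic fibre. We make two
observations about the valuation topology.
\begin{itemize}
\item[(a)] A dominant morphism of irreducible $C$-varieties sends a nonempty open
set of $C$-points to a set with nonempty interior. Indeed such an open set is
Zariski dense, the morphism is generically flat, and flat morphisms are open on
$C$-points \cite{MB}.
\item[(b)] If $\Gamma\subset\Delta_C$ is a closed subgroup and
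$\varphi^{-1}(\Gamma)$ has an interior point, then $\Gamma\supset\Delta_C^0$.
Indeed $\varphi^{-1}(\Gamma)$ is an analytic subgroup, so it contains the identity
component of our smooth affinoid group, which has finite index.
\end{itemize}

We first check that $\Delta_C$ is affine. In case (2), it maps to $N_C$ with
affine kernel. In case (3), the map $N_C^{2r}\to N_C$ given by a product of $r$
commutators is dominant for large $r$. Apply (a) to the $2r$-th power of the open
set $\varphi^{-1}(\Delta_C^0)$. We find that the preimage of the derived group of
$\Delta_C^0$ has an interior point. By (b), $\Delta^0_C$ equals its derived group,
which is affine by Chevalley's theorem. So in both cases $\Delta$ is affine, by
(F1).

By (T) and lemma~\ref{tori} there are split tori $T_j\to N$ such that the product
map $\mu:W=\prod T_j\to N$ dominates $(N_k)^0_\red$ on special fibres. By
semicontinuity of fibre dimension, $\mu_K$ is dominant. By (F2), the restriction of
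$\hat f$ to $\hat T_j$ comes from a homomorphism $T_j\to\Delta$. Let
$\nu:W\to\Delta$ be the product of these. After repeating the factors of $W$, we
may assume that $\nu_C$ dominates the connected group $\Gamma$ generated by the
images of the $T_j$. On $W(\oo)$ we have $\nu=\varphi\circ\mu$. So (a) for $\mu$,
together with (b), gives $\Gamma=\Delta_C^0$. Then (a) for $\nu$ shows that
$\varphi(N(\oo))$ has an interior point in $\Delta(C)$. As $p$ is injective on this
set, $\Delta_C\to N_C$ has finite kernel. It is surjective on Lie algebras because
of the section $\varphi$. Hence it is \'etale.

\emph{Step 3: the proper part.} Put $X=G/N$. Then $\hat f$ induces a formal
section of the morphism $H/\Delta\to X$. By (F1) and (F3) it comes from a section
$\sigma:X\to H/\Delta$, which is a closed immersion. The preimage of $\sigma(X)$
in $H$ contains the images of all the $f_Z$, so it contains $H_K$. Thus
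$H_K/\Delta_K\to X_K$ is an isomorphism and $D_K\subset\Delta_K$. By step~2, $D_K$
is \'etale.

\emph{Step 4: a modification.} By the claim, the conormal module $\omega$ of the
unit section of $D$ is killed by some $\pi^c$. Fix $n>c$. Let $G'$ be the
dilatation of $H$ along the closed subgroup $f_n(G_n)\subset H_n$, that is, the
open part of the blow-up where the ideal of the centre is generated by $\pi^n$. It
is flat, affine of finite type over $H$, and has generic fibre $H_K$. Its points
with values in a flat $V$-scheme are the points of $H$ which lie in $f_n(G_n)$
modulo $\pi^n$. In particular it is a group scheme.

Let $B$ be a flat, $\pi$-adically complete $V$-algebra. The points of $\hat G'(B)$
are the products $d\cdot\hat f(g)$ with $g\in\hat G(B)$, $d\in\hat D(B)$ and
$d\equiv1\bmod\pi^n$. If $d\equiv1\bmod\pi^r$ with $r>c$, then $d\bmod\pi^{2r}$ is
given by a linear map $\omega\to\pi^rB/\pi^{2r}B$. This map is killed by $\pi^c$,
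so $d\equiv1\bmod\pi^{2r-c}$. By iteration $d=1$. Therefore $\hat G'\to\hat G$ is
an isomorphism, and $G'\to G$ is \'etale along the special fibre. It is then
\'etale at the origin of $G'_K$, hence everywhere. So $G'$ is a modification. By
(E) it splits, and the composite $G\to G'\to H$ induces $\hat f$.
\end{proo}

\subsection{Infinitesimal extensions}

Let $A$ be a noetherian ring over $S$ and $f\in F(A)$. Let $\omega$ be the conormal
module of the unit section of $D_A$, on which $G_A$ acts by conjugation through
$f$. Let $A_0$ be an $A$-algebra. For an $A_0$-module $M$ we put
$E(M)=\Hom_A(\omega,M)$, and regard it as the sheaf
$Y\mapsto\Gamma(Y,E(M)\otimes\Oc_Y)$ on $A_0$-schemes. Let $A'$ be a square-zero
extension of $A$ by $M$. We say that $f$ \emph{lifts locally} if, \'etale locally
on $G_{A'}$, it extends to a section of $p$ as schemes.

\begin{lemm}\label{linear}
{\rm(i)} There are a finite affine \'etale covering $\{U\}$ of $G_A$ and finite
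$\Oc(U)$-modules $Q_U$, depending only on $f$, with the following property. Each
$A'$ defines classes $o_U\in Q_U\otimes_AM$, functorial in $M$, which all vanish if
and only if $f$ lifts locally. They vanish as soon as $f$ lifts over some
faithfully flat $G_{A'}$-scheme.

{\rm(ii)} If $f$ lifts locally, there is an extension of sheaves of groups over
$A_0$
$$1\to E(M)\to\tilde G(M)\to G_{A_0}\to1$$
whose splittings correspond bijectively to the lifts of $f$ in $F(A')$. Its
formation is compatible with pushouts along $A_0$-linear maps $M\to M'$.
\end{lemm}

\begin{proo}
(i) Choose each $U$ so that $f|_U$ factors through an affine \'etale chart of $H$.
We can assume that this chart is defined by equations $q_1=\dots=q_b=0$ in an
affine space $\mathbb A^a$ over an affine open of $G$. Let $Q_U$ be the cokernel of
the Jacobian matrix $\Oc(U)^a\to\Oc(U)^b$. Lift the coordinates of $f$ arbitrarily
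to the \'etale $G_{A'}$-scheme extending $U$, and let $o_U$ be the class of the
values of the $q_i$. This class is the obstruction to solving the equations, and
it commutes with flat base change.

(ii) For a flat $A'$-scheme $Y$, the kernel of $D(Y)\to D(Y_A)$ is
$E(M)(Y_{A_0})$. So the local lifts of $f$ form a torsor $P$ under
$j_*(E(M)\otimes\Oc)$, where $j:G_{A_0}\to G_{A'}$ is the natural map. Let $m$ be
the multiplication of $G$. Since $f$ is a homomorphism, the multiplication of $H$
gives a map $\mathrm{pr}_1^*P\times\mathrm{pr}_2^*P\to m^*P$ over $G_{A'}^2$. It
is equivariant for $(e,e')\mapsto e+g\cdot e'$, and associative over $G_{A'}^3$.
The lifts of $f$ in $F(A')$ are the multiplicative sections of $P$.

As $j$ is affine, $j_*$ is an equivalence between torsors under a quasi-coherent
sheaf and torsors under its direct image. This equivalence commutes with flat base
change. So $P$ and its multiplication come from a unique $E(M)$-torsor over
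$G_{A_0}$ with an associative multiplication. This torsor is $\tilde G(M)$.
\end{proo}

\begin{prop}\label{effective}
Every formal section over a complete noetherian local ring $R$ is algebraic.
\end{prop}

\begin{proo}
If $R$ is reduced, apply proposition~\ref{dvr} and lemma~\ref{descent} to traits
dominating its irreducible components. Otherwise, choose an ideal $I$ with $I^2=0$
and $I\simeq R/\p$ for some prime $\p$. By noetherian induction we may assume that
$\hat f$ comes from a section $f$ over $A=R/I$. By (RS), $f$ and $f_r$ glue to a
section over $R/(I\cap\m^r)$ for each $r$.

Apply lemma~\ref{linear}(i) to the extension $R\to A$. By the Artin--Rees lemma,
$o_U$ lies in $\bigcap_r\m^r(Q_U\otimes I)$, so it vanishes near the closed fibre.
Hence $f$ lifts locally over an open set $\Omega$ containing the closed fibre of
$G_R$. Taking products of lifts, we see that it lifts over an \'etale covering of
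$\Omega\times\Omega$. This is faithfully flat over $G_R$, so $f$ lifts locally
everywhere.

Choose a trait $V$ dominating $R/\p$, and let $R'\supset R$ be the pushout of the
extension $R$ along $I\simeq R/\p\subset V$. We use lemma~\ref{linear}(ii) with
$A_0=V$. The module $E(V)$ is finite and free. So $\tilde G(V)$ is an extension of
$G_V$ by a vector group, which is zero in case~(1), and proposition~\ref{dvr}
applies to it.

Let $R'_n$ be the quotient of $R'$ by the ideal $\pi^nV$. By Artin--Rees again,
$R\to R'_n$ kills $I\cap\m^r$ for large $r$. We thus obtain compatible lifts of $f$
in $F(R'_n)$, that is, compatible splittings of the $\tilde G(V/\pi^n)$. If $\pi^c$
kills the torsion of $\omega\otimes V$, the image of
$E(V/\pi^{n+c})\to E(V/\pi^n)$ is the submodule $E(V)/\pi^n$. So these splittings
define a formal section of $\tilde G(V)\to G_V$. By proposition~\ref{dvr} it is
algebraic, and it gives a lift $f'\in F(R')$ of $f$.

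For $Z$ finite and flat over $R$, the maps $f'$ and $f_Z$ on $Z_{R'}$ differ by an
element of $E(V)\otimes\Oc(Z_V)$. This element vanishes modulo every $\pi^n$, so it
is zero. We conclude by lemma~\ref{descent}.
\end{proo}

\begin{lemm}\label{products}
Let $A$ be noetherian, $f\in F(A)$, and $\p$ a prime of $A$. There is a domain
$A_0\supset A/\p$, of finite type over $A$, with the following property. Let
$(A_i)$ be any family of square-zero extensions of $A$ by $A_0$-modules $M_i$, and
let $f_i\in F(A_i)$ lift $f$. Let $A'$ be the fibre product of all the $A_i$ over
$A$. Then some $f'\in F(A')$ induces all the $f_i$.
\end{lemm}

\begin{proo}
In cases (2) and (3), we spread out from the geometric generic point of
$\Spec A/\p$. We obtain $A_0$, a smooth affine closed subgroup $N\subset G_{A_0}$
with $X=G_{A_0}/N$ a proper flat scheme, and split tori $T_j\to N$ such that
$W=\prod T_j\to N$ induces an injection $\Oc(N)\to\Oc(W)$. In case (1) we take
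$A_0=A/\p$.

Now localize $A_0$, using generic freeness in the form of \cite{HoR}, lemma~8.1.
We may assume that $\omega\otimes A_0$ and the $Q_U\otimes A_0$ are free over
$A_0$, and that $G_{A_0}$ is covered by affine opens with free coordinate rings. In
cases (2) and (3) we may also assume that $\Oc(N)$ and $\Oc(W)/\Oc(N)$ are free.
In particular there is an $A_0$-linear retraction $\rho:\Oc(W)\to\Oc(N)$.

The kernel of $A'\to A$ is $M=\prod M_i$, and $E(M)=\prod E(M_i)$. For a free
$A_0$-module $Q$, the map $Q\otimes M\to\prod(Q\otimes M_i)$ is injective. Applied
to $Q_U\otimes A_0$, this shows that $f$ lifts locally over $A'$. We are given
splittings $\sigma_i$ of the $\tilde G(M_i)$, and we seek a splitting of
$\tilde G(M)$ inducing them. In case (1), $E(M)=0$ and we are done. In the other
cases, call $Y\to G_{A_0}$ \emph{good} if the torsor $\tilde G(M)$ has a section
over $Y$ inducing all the $\sigma_i|_Y$. By the injectivity just noted, such a
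section over $N$ or over $G_{A_0}$ is automatically a homomorphism.

Each $T_j$ is good. Indeed the higher Hochschild cohomology of $T_j$ vanishes
(\cite{SGA3}, I.5.3.3). So $\tilde G(M)$ has a splitting $\tau$ over $T_j$, and
$\sigma_i$ differs from the splitting induced by $\tau$ by the coboundary of some
$v_i\in E(M_i)$. It suffices to correct $\tau$ by the coboundary of $(v_i)$.
Taking products, we see that $W$ is good, with section $\sigma_W$ say. As $N$ is
affine, the torsor has some section $\tau$ over $N$. Then
$\tau+(1\otimes\rho)(\sigma_W-\tau|_W)$ induces all the $\sigma_i|_N$. So $N$ is
good, and we have a homomorphism $N\to\tilde G(M)$.

The quotient $\tilde G(M)/N$ is a torsor over $X$ under $E(M)\otimes\Oc_X$. Each
$\sigma_i$ descends to a section of the induced torsor under
$E(M_i)\otimes\Oc_X$. Since $R\Gamma(X,\Oc_X)$ is a perfect complex, we have
$$H^q(X,E(M)\otimes\Oc_X)=\prod_iH^q(X,E(M_i)\otimes\Oc_X).$$
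For $q=1$ this shows that our torsor has a section. For $q=0$ it allows us to
choose a section inducing all the $\sigma_i$. Pulling it back, we find that
$G_{A_0}$ is good.
\end{proo}

\subsection{Representability}

\begin{theo}\label{sections}
Under the assumptions of this section, $F$ is an algebraic space, separated and
locally of finite type over $S$.
\end{theo}

\begin{proo}
We use Artin's criterion in the form of \cite{SP}, 07Y1. Over an excellent base, a
limit preserving sheaf satisfying (RS) is an algebraic space if its diagonal is
representable, its tangent spaces are finite-dimensional, its formal points are
effective, and it satisfies openness of versality. Effectivity is
proposition~\ref{effective}.

\emph{Diagonal.} Two sections over $S'$ agree on a finitely presented closed
subscheme of $G_{S'}$. As $G$ is flat and pure, the condition that this subscheme
be everything is represented by a finitely presented closed subscheme of $S'$
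(\cite{RG}; see \cite{Co}, lemma~3.1). So the diagonal is a closed immersion.

\emph{Tangent spaces.} The tangent space at a point with values in a field is the
space of cocycles $G\to\omega^\vee$, and we may assume the field algebraically
closed. In case (1) this space is zero. Otherwise, choose finitely many tori
generating $L(G)$. The cocycles on a torus are coboundaries, so they form a space
of finite dimension. A cocycle vanishing on all our tori vanishes on $L(G)$, so it
factors through the proper scheme $G/L(G)$. These cocycles also form a space of
finite dimension.

\emph{Openness of versality.} Let $U=\Spec A$ be of finite type over $S$, and let
$f\in F(A)$ be versal at a point of finite type $u_0$. Let $\Sigma$ be the set of
points of finite type where $f$ is not versal, and suppose that
$u_0\in\overline\Sigma$.

For $u\in\Sigma$ there are a small extension $B'\to B$ of artinian local rings with
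residue field $k(u)$, a map $A\to B$ centred at $u$, and a lift of $f_B$ to $F(B')$
which is induced by no lift $A\to B'$. Put $A_u=A\times_BB'$. It is a square-zero
extension of $A$ by $k(u)$, and (RS) gives a lift $f_u\in F(A_u)$. By construction,
no neighbourhood of $u$ in $\Spec A_u$ has a retraction to $U$ compatible with the
maps to $F$.

Let $\Spec A/\p$ be an irreducible component of $\overline\Sigma$ through $u_0$,
and let $A_0$ be given by lemma~\ref{products}. The set $\Sigma'$ of points of
$\Sigma$ in the image of $\Spec A_0$ is dense in this component. For
$u\in\Sigma'$, let $M_u$ be the residue field of $A_0$ at a point above $u$, and
push $(A_u,f_u)$ out along $k(u)\to M_u$. This map has an $A$-linear retraction, so
$(A_u,f_u)$ can be recovered by a second pushout. Lemma~\ref{products} therefore
gives a square-zero extension $A'$ of $A$, an element $f'\in F(A')$, and maps of
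extensions $A'\to A_u$ sending $f'$ to $f_u$ for all $u\in\Sigma'$.

The section $f'$ is defined over a subalgebra $A''\subset A'$ of finite type over
$S$ which surjects onto $A$. Put $U''=\Spec A''$. The morphism of schemes
$U\times_FU''\to U''$ is of finite type. By versality it satisfies the artinian
lifting criterion at $(u_0,u_0)$, so it is smooth there (\cite{EGA}, IV, 17.14.2).
Hence its tautological section over $U$ extends to $U''$ near $u_0$. This gives a
retraction of $\Spec A_u$ over $F$ near $u$, for every $u\in\Sigma'$ in a
neighbourhood of $u_0$. This is a contradiction.
\end{proo}

\section{Fixed points on algebraic stacks}

\subsection{The criterion}

\begin{theo}\label{main}
Let $G$ be a flat, separated group scheme of finite type over an excellent scheme
$S$. Let $\M$ range over the algebraic stacks with an action of $G_{S'}$, over
arbitrary $S$-schemes $S'$.
\begin{itemize}
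\item[\rm(1)] $\M^G$ is algebraic for all Deligne--Mumford $\M$ if and only if $G$
satisfies {\rm(E)}.
\item[\rm(2)] $\M^G$ is algebraic for all $\M$ with affine stabilizers if and only
if $G$ satisfies {\rm(E)} and {\rm(T)}.
\item[\rm(3)] $\M^G$ is algebraic for all $\M$ if and only if $G$ satisfies
{\rm(E)} and {\rm(P)}.
\end{itemize}
In each case, when the conditions hold, the morphism $\M^G\to\M$ is representable,
separated and locally of finite presentation.
\end{theo}

\begin{proo}
Let $x$ be an object of $\M$ over an affine scheme $U$ lying above an affine open
of $S$. The pairs $(g,\alpha:g.x\simeq x)$ form a separated, finitely presented
$U$-group algebraic space $H$, with product
$(g,\alpha)(h,\beta)=(gh,\alpha\circ g.\beta)$. The kernel of $H\to G_U$ is the
automorphism group of $x$. By the description of fixed points in \cite{R1},
prop.~3.5, the fibre product $\M^G\times_\M U$ is the functor of sections of
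$H\to G_U$.

\emph{Sufficiency.} The homomorphism $H\to G_U$ descends to an $S$-scheme of finite
type, which is excellent. If its kernel is unramified, we can keep this property.
The same holds if its kernel has affine fibres, because the locus of affine fibres
is ind-constructible (\cite{EGA}, IV, 8.3.4). Now theorem~\ref{sections} shows that
$\M^G\to\M$ is representable, separated and locally of finite presentation. Hence
$\M^G$ is algebraic.

\emph{Necessity of {\rm(E)}.} Let $G'\to G_V$ be a modification. The stack
$\M=[G_V/G']$ is Deligne--Mumford, so it belongs to all three classes. For its base
point we have $H=G'$. If $\M^G$ is algebraic, the functor of sections of
$G'\to G_V$ is an algebraic space. The maps $G'_n\to G_n$ are isomorphisms, so
this space has a formal point. By (F4) it has a $V$-point.

For the other two conditions, let $\Spec k\to S$ be a geometric point and put
$N=L(G_k)$. If $G_1\subset G_k$ is a closed subgroup and $J$ is a group over a
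$k$-scheme, then $G_k$ acts on the stack $\sHom(G_k/G_1,BJ)$, and
$$\sHom(G_k/G_1,BJ)^G=\sHom(BG_1,BJ).$$
The fibre of the right-hand side over the base point of $BJ$ is the functor of
homomorphisms $\Hom(G_1,J)$. So if these fixed points are algebraic, then
$\Hom(G_1,J)$ is an algebraic space. It is locally of finite presentation, being
limit preserving.

\emph{Necessity of {\rm(T)}.} Take $G_1=N$ and $J=\Gm$. Our stack is the Picard
stack of the proper scheme $G_k/N$, which is algebraic with affine diagonal
(\cite{HR}, th.~1.2). Suppose that there is a surjection $\chi:N\to\Ga$. In
characteristic $0$, the homomorphisms $\exp(t\chi)$ over $k[t]/(t^n)$ do not come
from $k[[t]]$. In characteristic $q>0$, the homomorphisms
$1+\varepsilon\chi^{q^i}$ span a tangent space of infinite dimension. In both cases
$\Hom(N,\Gm)$ is not an algebraic space locally of finite type.

\emph{Necessity of {\rm(P)}.} We may assume (T). If $N$ is not perfect, there is
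then a surjection $N\to\Gm$. Its kernel is normal in $G_1=(G_k)^0_\red$, because
$G_1$ is generated by $N$ and its centre \cite{Ro}. The quotient $J_0$ of $G_1$ by
this kernel is an extension of an abelian variety $B$ by $\Gm$, given by a point
$c\in B^\vee(k)$.

Choose a polarization $\lambda$ of $B$, a point $b$ with $\lambda(b)=c$, and a
basis $e$ of the inverse Poincar\'e bundle at $(b,c)$. Over $V=k[[t]]$, these
define polarized degeneration data on $J_{0,V}$, with both lattices equal to
$\mathbb Z$ and with period $\tau(1,1)=te$. The symmetry condition is automatic in
rank one, and positivity is ensured by the factor $t$. Mumford's construction
(\cite{FC}, III.7) then gives a semi-abelian $V$-scheme $J$ with abelian generic
fibre and with the same formal completion as $J_{0,V}$.

We obtain a formal homomorphism from $G_{1,V}$ to $J$ which is nontrivial on $N$.
It is not algebraic, since any homomorphism $G_{1,V}\to J$ kills $N_K$, hence
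$N_V$. So $\Hom(G_1,J)$ is not an algebraic space. On the other hand $G_k/G_1$ is
finite. So $\sHom(G_k/G_1,BJ)$ is the classifying stack of a Weil restriction of
$J$, and it is algebraic.
\end{proo}

\subsection{Checking the criterion}

\begin{prop}\label{check}
Let $G$ be a flat, separated group scheme of finite type over a trait $V$. All
modifications of $G$ split in each of the following cases.
\begin{itemize}
\item[\rm(i)] $G$ has a flat closed subgroup $N$ whose modifications split, and
either $G/N$ is proper, or $N$ is normal and the modifications of $G/N$ split.
\item[\rm(ii)] $G$ is smooth and affine with connected fibres, and the maximal tori
of $G_k$ are their own centralizers.
\item[\rm(iii)] $G$ comes from a group satisfying {\rm(T)} over a subfield of $V$.
\end{itemize}
\end{prop}

\begin{proo}
Let $G'\to G$ be a modification. Two lifts to $G'$ of a map $Y\to G$ agree on an
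open and closed subscheme containing $Y_k$. In each case $G$ is pure, so every
component of $G\times G$ meets the special fibre. It is therefore enough to find a
section as schemes. By lemma~\ref{descent} we may make finite extensions of $V$.

(i) Lift $N$ to a subgroup of $G'$, so that $G'=G\times_{G/N}(G'/N)$. It suffices
to find a section of $G'/N\to G/N$. If $G/N$ is proper, use (F3). If $N$ is normal,
remove the components of $G'$ which miss the special fibre, as in
lemma~\ref{pure}. By the remark above, applied to conjugation on $G'\times N$, the
lift of $N$ is normal in $G'$. Then $G'/N$ is a modification of $G/N$.

(ii) Replace $G'$ by its open subgroup with connected fibres, which is affine by
(F1). Lift a maximal torus of $G'_k=G_k$ to a torus $T\subset G'$; it embeds in
$G$. The centralizer of $T$ in $G'$ is smooth with special fibre $T_k$, and its
generic fibre is connected, hence equal to $T_K$. The kernel of the \'etale isogeny
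$G'_K\to G_K$ is central. So it lies in $T_K$ and is trivial. Thus $G'\to G$ is an
isomorphism.

(iii) By (i) we may assume that $G$ comes from a smooth connected affine group
$G_0$ generated by split tori $T_j$, with $W=\prod T_j\to G_0$ dominant. By (ii)
the tori lift to $G'$, and so does $W_V$. Let $W^\circ$ be the flat locus of
$W\to G_0$. Then $Y=W^\circ\times W^\circ\to G_0$ is faithfully flat, and $Y_V$
lifts to $G'$. The scheme $(Y\times_{G_0}Y)_V$ is constant, so each of its
connected components meets the special fibre. Hence the lift descends to $G$.
\end{proo}

\begin{coro}
Let $G$ be a group scheme of finite type over a field $k$. Its fixed points are
algebraic on all algebraic stacks with affine stabilizers if and only if
$L(G_{\bar k})$ is generated by tori. They are algebraic on all algebraic stacks if
and only if $L(G_{\bar k})$ is perfect. \hfill$\square$
\end{coro}

In characteristic $0$, condition (E) for connected affine groups is a condition on
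lattices. For such a group $\Gamma$ over an algebraically closed field, let
$\pi_1(\Gamma)$ be the cocharacter lattice of a maximal torus modulo the coroots of
the reductive quotient. Isogenies from connected groups onto $\Gamma$ correspond to
subgroups of finite index in $\pi_1(\Gamma)$. A torus lifts along an isogeny if and
only if the classes of its cocharacters lie in the corresponding subgroup.

\begin{prop}\label{pi1}
Let $S$ be a $\mathbb Q$-scheme and let $G$ be affine with connected fibres. Then
{\rm(E)} holds if and only if, for every trait $V$ and every torus $T\subset G_V$
lifting a maximal torus of $G_k$, the map $X_*(T)\to\pi_1(G_{\bar K})$ is
surjective.
\end{prop}

\begin{proo}
Assume surjectivity, and let $G'$ be a modification of $G_V$. We may assume that it
has connected fibres, so that it is affine. By (F2), $T$ lifts to $G'$. So the
isogeny $G'_K\to G_K$ is trivial, and $G'\simeq G_V$.

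Conversely, suppose that surjectivity fails. After a finite extension of $V$, there
is an isogeny $G''_K\to G_K$ of degree $>1$, with connected source, along which
$T_K$ lifts. Let $G''$ be the normalization of $G_V$ in $G''_K$. After a further
extension, $G''\to G_V$ is finite \'etale, by Abhyankar's lemma and purity of the
branch locus. The group law and the lift of $T$ extend by normality. The kernel of
$(G''_k)^0\to G_k$ is finite and central, so it lies in the lifted maximal torus,
and is trivial. Hence the open subgroup of $G''$ with connected fibres is a
modification which does not split.
\end{proo}

\begin{remas}\rm
(i) Excellence is required only of a base over which $G$ is defined. Proper flat
groups, reductive groups and their successive extensions are locally defined over
$\mathbb Z$-algebras of finite type. They satisfy (E) by proposition~\ref{check}.
They also satisfy (T), which is stable under extensions because tori lift. So over
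any base we recover \cite{R1}, th.~4.2, and, for group schemes, the algebraicity
theorem of \cite{R2} with affine stabilizers in place of an affine diagonal. For
successive extensions of semisimple and proper groups, no assumption on
stabilizers is needed. We do not claim a necessary and sufficient condition over
bases which are not excellent.

(ii) Applied to $G\times H\to G$, theorem~\ref{sections} shows that $\Hom(G,H)$ is
an algebraic space for every separated $H$ of finite type if (E) and (P) hold, and
for every such $H$ with affine fibres if (E) and (T) hold. The second case includes
all smooth affine $G$ with connected fibres whose Cartan subgroups are tori. No
open cell in the sense of \cite{Co} is needed, and $H$ need not be flat.
\end{remas}

\begin{exam}\rm
Fixed points are more demanding than homomorphisms. Let $G$ be the universal vector
extension of an abelian variety $B\ne0$ in characteristic~$0$. It has no quotient
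$\Ga$, and $\Hom(G,H)$ is representable for every algebraic group $H$
(\cite{Br}, \cite{Co}). However $L(G)$ is a nonzero vector group, and the fixed
points of $G$ on the Picard stack of $B$ are not algebraic.
\end{exam}

\begin{exam}\rm
In characteristic $q>0$, the map $x\mapsto x+tx^q$ is a modification of $\Ga$ over
$k[[t]]$ which does not split. So $\Ga$ has fixed points which are not algebraic,
even on a Deligne--Mumford stack.
\end{exam}

\begin{exam}\rm
Condition (E) sees isogenies. Let $G_1$ and $G_2$ be the Weil restrictions of
$\mathrm{SL}_2$ and $\mathrm{PGL}_2$ from $\mathbb C[\sqrt t]$ to $\mathbb C[t]$.
Both are smooth and affine with connected perfect fibres. All the fibres of $G_1$
have trivial $\pi_1$, so $\M^{G_1}$ is algebraic for every algebraic stack $\M$.
For $G_2$ at $t=0$, the map of proposition~\ref{pi1} is
$\mathbb Z\to(\mathbb Z/2\mathbb Z)^2$, which is not surjective. So $\M^{G_2}$
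fails to be algebraic for some Deligne--Mumford stack $\M$.
\end{exam}

\end{document}
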